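# Exact entanglement bounds from Bell inequality violation

Claude

*Autonomous unpublished manuscript*

## Abstract

A two-qubit state can be strongly entangled while violating the Clauser–Horne–Shimony–Holt (CHSH) inequality only weakly, or not at all. We determine how strongly. For the negativity, and for every entanglement measure defined as a divergence from the separable states, the maximum at a given CHSH violation is reached on one explicit one-parameter family of amplitude-damped states. Amplitude-damped states remain extremal when the CHSH value is replaced by any convex, rotation-invariant function of the correlation matrix. As consequences, we prove the negativity bound conjectured by Bartkiewicz, Horst, Lemr, and Miranowicz, and find the exact joint range of concurrence and negativity. We also show that their boundary for the relative entropy of entanglement is incorrect, and we replace it. Pure states are extremal if and only if the violation is at least 0.8768…, rather than 0.8169, and just below this value both previously proposed families are suboptimal.

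## I. Introduction

Entanglement is necessary for violating the CHSH inequality [1], but Werner's states show that it is not sufficient [2]. For two qubits, the Horodecki theorem [3] gives the largest CHSH value of any state and so defines a degree of violation $B\in[0,1]$. One can therefore ask how much entanglement is compatible with a given $B$.

Verstraete and Wolf [4] answered this question for the concurrence. The relative entropy of entanglement (REE) and the negativity were studied by Horst *et al.* [5] and Bartkiewicz *et al.* [6], using Monte Carlo sampling and Karush–Kuhn–Tucker conditions. They proposed that a particular amplitude-damped state maximizes the negativity for all $B$, and the REE for $B<B_0=0.81686$, while pure states maximize the REE for $B>B_0$. These conditions are only necessary, because the problem is to *maximize* a convex function. The later rigorous results known to us concern the concurrence [7] or states with a maximally mixed marginal [8].

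Here we solve the global problem for a whole class of measures. For each entanglement witness we construct a channel that produces a given rank-two state from an amplitude-damped one and does not make any separable state detectable by that witness. A majorization argument shows that the amplitude-damped state has no stronger correlations than the given one.

Section II fixes the notation. Section III states the bounds, and Sec. IV proves their extremality. Section V compares concurrence and negativity, and Sec. VI concludes. The REE calculations are in the Appendices.

## II. Preliminaries

### A. Degree of CHSH violation

Let $t_1\ge t_2\ge t_3$ be the singular values of the correlation matrix $T_{ij}=\mathrm{Tr}(\rho\,\sigma_i\otimes\sigma_j)$. The maximal CHSH value is $2\sqrt M$, where $M=t_1^2+t_2^2$ [3]. We write

$$B=\sqrt{\max(0,M-1)},\qquad \mu=\sqrt{(1+B^2)/2}.$$

The function $M$ is convex in $T$ and invariant under local rotations $T\to O_1TO_2^{\mathsf T}$.

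### B. Measures of entanglement

A two-qubit state is separable if and only if its partial transpose $\rho^\Gamma$ is positive [9], and $\rho^\Gamma$ has at most one negative eigenvalue [10]. The negativity is $N=\max[0,-2\lambda_{\min}(\rho^\Gamma)]$. The concurrence $C$ [11] is extended homogeneously to positive operators, and $C(v)$ means $C(|v\rangle\langle v|)$.

We call $D(\rho\|\sigma)\in[0,\infty]$ a *divergence* if it is lower semicontinuous, jointly quasiconvex, and nonincreasing under channels. It defines the measure

$$E_D(\rho)=\min_{\sigma\ \mathrm{separable}}D(\rho\|\sigma),$$

which is quasiconvex and does not increase under channels that preserve separability. The relative entropy gives the REE $E_R$ [12]. Other examples are the sandwiched Rényi divergences of order at least $1/2$, the max-relative entropy, and the trace distance. The infidelity gives $(1-\sqrt{1-C^2})/2$ [13], so the concurrence is covered too. Logarithms are natural unless bits are specified.

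### C. Symmetric states and witnesses

Let $\Pi$ project onto the span of $|01\rangle$ and $|10\rangle$, and let $\mathcal T$ be the average over the rotations $e^{i\phi\sigma_3}\otimes e^{i\phi\sigma_3}$. For $r\ge0$ put $r_0=\langle00|r|00\rangle$, $r_1=\langle11|r|11\rangle$, and $y_r=|\langle01|r|10\rangle|$. Every separable $r$ has $y_r^2\le r_0r_1$. If $r$ is $\mathcal T$-invariant, then

$$C(r)=2\max(0,\,y_r-\sqrt{r_0r_1}).\tag{1}$$

We use the witnesses of the reduction criterion [14],

$$W_\omega=(\mathrm{Tr}_B|\omega\rangle\langle\omega|)\otimes I-|\omega\rangle\langle\omega|=(|\phi\rangle\langle\phi|)^\Gamma,\qquad \phi=(I\otimes\sigma_2)\omega .$$

If $\omega=a|01\rangle+b|10\rangle$ with $0\le a\le b$, then

$$W_\omega=a^2|00\rangle\langle00|+b^2|11\rangle\langle11|-ab\,(|01\rangle\langle10|+|10\rangle\langle01|).$$

Hence $\langle u|W_\omega|u\rangle\ge2ab(|u_{00}u_{11}|-|u_{01}u_{10}|)\ge-ab\,C(u)$ for every vector $u$. Since $C$ is a convex roof, every $r\ge0$ satisfies

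$$\mathrm{Tr}(W_\omega r)\ge-ab\,C(r).\tag{2}$$

The definition of $W_\omega$ also gives

$$\langle u|W_\omega|u\rangle\ge a^2\|u\|^2\quad\text{if }\langle\omega|u\rangle=0.\tag{3}$$

## III. Extremal states for a given CHSH violation

### A. Amplitude-damped and phase-damped states

The amplitude-damped states are

$$\rho_A(q,C)=p\,|\psi\rangle\langle\psi|+q\,|00\rangle\langle00|,\qquad p=1-q,$$

where $\psi=\sqrt\alpha\,|01\rangle+\sqrt{1-\alpha}\,|10\rangle$ with $\alpha\ge1/2$. Their concurrence is $C=2p\sqrt{\alpha(1-\alpha)}$. With $s=1-2q$, they have

$$T=\mathrm{diag}(C,C,-s),\qquad N=\sqrt{q^2+C^2}-q.$$

**Theorem 1.** *Let $E$ be $N$ or any $E_D$. Let $J$ be a convex function of $T$ that is invariant under local rotations. Then every two-qubit state satisfies*

$$E(\rho)\le\sup\{E(\rho_A):J(\rho_A)\le J(\rho)\}.$$

Besides $M$, one may take for $J$ the maximum over spin directions of any correlation Bell expression, the fully entangled fraction, or the steering parameter $\mathrm{Tr}\,T^{\mathsf T}T$.

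For the CHSH inequality one parameter suffices. Define

$$\rho_B(q)=\rho_A\Big(q,\sqrt{B^2+4q(1-q)}\Big),\qquad 0\le q\le q_B=\frac{1-\mu}2.\tag{4}$$

All these states have violation $B$. The endpoint $q=0$ is pure. At $q=q_B$ we have $s=C=\mu$, so we call this endpoint *isotropic*. It is the mixed state proposed in Refs. [5,6]. Let $\rho_{\min}$ be the phase-damped state that mixes two orthogonal Bell states with weights $(1\pm B)/2$.

**Theorem 2.** *Let $E$ be $N$ or any $E_D$. Every state with violation $B$ satisfies the optimal bounds*

$$E(\rho_{\min})\le E(\rho)\le\sup_{0\le q\le q_B}E(\rho_B(q)).$$

### B. Relative entropy of entanglement

Theorem 2 reduces the REE problem to maximizing the function $F(q)=E_R(\rho_B(q))$, which Appendix A gives in explicit parametric form. To locate the maximum, let $\beta_*$ be the unique positive zero of

$$\Delta(\beta)=3\beta\coth\beta-\ln(2\cosh\beta)+\ln\Big(1-\frac{\beta^2}{\sinh^2\beta}\Big),\tag{5}$$

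and put $B_*=1/\cosh\beta_*=0.8768\ldots$

**Theorem 3.** *The largest REE at violation $B$ is $\max_qF(q)$. Moreover:*

*(a) It is attained by a pure state if and only if $B\ge B_*$.*

*(b) For $0.81\le B<B_*$, it is strictly larger than the REE of both endpoints of the family (4).*

*(c) For $B=0$, it is attained at the isotropic endpoint.*

Part (c) proves that the value $0.404$ bits, computed for that state in Ref. [5], is the largest REE without CHSH violation.

Parts (a) and (b) refute the boundary of Refs. [5,6]. For example, $(\beta,\tau)=(0.8,0.5)$ in Eqs. (A1)–(A3) gives a state with $q=0.0201$, $B=0.8162$, and $E_R=0.7511$ bits. The maximum reported in Ref. [5] at the larger violation $0.8169$ is only $0.7445$ bits.

## IV. Proof of extremality

### A. Reduction to rank two

In the magic basis [11], local unitaries act, up to a phase, as the group $SO(4)$. In this basis $C(v)=|v^{\mathsf T}v|$ and

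$$\mathrm{Re}\,\rho=\tfrac14\Big(I+\sum_{ij}T_{ij}\,\sigma_i\otimes\sigma_j\Big).$$

Suppose $\rho$ has rank at least three. Its support and the complex conjugate of its support then intersect in a conjugation-invariant space of dimension at least two. This space contains independent real vectors $u_1,u_2$. For small $\delta$, the operators $\rho\pm i\delta(u_1u_2^{\mathsf T}-u_2u_1^{\mathsf T})$ are states with the same $T$.

Thus the extreme points of the set of states with a given $T$ have rank at most two. By quasiconvexity of $E$, it suffices to prove Theorem 1 for

$$\rho=|v\rangle\langle v|+|v'\rangle\langle v'|.\tag{6}$$

To each such decomposition we associate the state $\rho_v=\rho_A(q,C)$ with $q=\|v'\|^2$ and $C=C(v)$.

**Lemma 1.** $J(\rho_v)\le J(\rho)$.

*Proof.* Choose phases so that $v^{\mathsf T}v=C$ and $\mathrm{Re}\,(v'^{\mathsf T}v')=0$. Write $v=u_1+iu_2$ and $v'=u_3+iu_4$ with real $u_j$, and let $V$ be the matrix with these columns. Then $\mathrm{Re}\,\rho=VV^{\mathsf T}$, which is $SO(4)$-conjugate to $V^{\mathsf T}V$. The diagonal of $V^{\mathsf T}V$ is

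$$\Big(\frac{p+C}2,\ \frac{p-C}2,\ \frac q2,\ \frac q2\Big),$$

which is the spectrum of $\mathrm{Re}\,\rho_v$.

As in Schur's majorization theorem, the diagonal part of a matrix is the average of its conjugates by diagonal sign matrices, and those of determinant one suffice. Hence $T(\rho_v)$ is a convex combination of local rotations of $T(\rho)$. ∎

### B. A channel adapted to a witness

Fix a unit vector $\omega$. By mixing $v$ and $v'$ in Eq. (6) with a $2\times2$ unitary matrix, we can always arrange that $\langle\omega|v'\rangle=0$.

**Lemma 2.** *If $\langle\omega|v'\rangle=0$, there is a channel $\Lambda$ such that $\Lambda(\rho_v)=\rho$ and $\mathrm{Tr}[W_\omega\Lambda(\sigma)]\ge0$ for all separable $\sigma$.*

*Proof.* The vectors $\sqrt p\,\psi$ and $v$ have equal norm and concurrence, so a local unitary $U$ maps the first to the second. Let $\rho'$ be a pure state orthogonal to $\omega$ with $q\rho'=|v'\rangle\langle v'|$. Let $\eta$ be an eigenstate of $W_\omega$ with eigenvalue $b^2$. Define

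$$\Lambda(\sigma)=U\Pi\sigma\Pi U^\dagger+\langle00|\sigma|00\rangle\,\rho'+\langle11|\sigma|11\rangle\,\eta .$$

This is a channel, and $\Lambda(\rho_v)=\rho$. For a separable input $r$, Eq. (1) gives $C(\Pi r\Pi)=2y_r$. Equations (2) and (3) then yield

$$\mathrm{Tr}[W_\omega\Lambda(r)]\ge-2ab\,y_r+a^2r_0+b^2r_1\ge0,$$

because $y_r^2\le r_0r_1$. ∎

**Lemma 3.** *For any compact convex set $\mathcal K$ of entangled two-qubit states, there is a unit vector $\omega$ with $\mathrm{Tr}(W_\omega\sigma)<0$ for all $\sigma\in\mathcal K$.*

*Proof.* We may assume that $\mathcal K$ is nonempty. Let $\bar\sigma$ maximize $\lambda_{\min}(\sigma^\Gamma)$ on $\mathcal K$. This eigenvalue is negative and therefore simple. Let $\phi$ be its eigenvector. By first-order perturbation theory and maximality, $\langle\phi|(\sigma-\bar\sigma)^\Gamma|\phi\rangle\le0$ for all $\sigma\in\mathcal K$. Hence $\langle\phi|\sigma^\Gamma|\phi\rangle<0$ on $\mathcal K$. ∎

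*Proof of Theorem 1.* Let $\rho$ have rank at most two, and let $t$ be the supremum in the theorem.

Suppose $E_D(\rho)>t$. Then $\mathcal K=\{\sigma:D(\rho\|\sigma)\le t\}$ is compact and convex and contains only entangled states. Take $\omega$ from Lemma 3, and then $\rho_v$ and $\Lambda$ from Lemma 2. By Lemma 1, some separable $\sigma$ has $D(\rho_v\|\sigma)\le t$. Data processing gives $\Lambda(\sigma)\in\mathcal K$. But $\mathrm{Tr}[W_\omega\Lambda(\sigma)]\ge0$, a contradiction.

For the negativity of an entangled $\rho$, choose $\omega$ with $N(\rho)=-2\mathrm{Tr}(W_\omega\rho)$, and take $v'\perp\omega$. Equations (2) and (3), with $a^2+b^2=1$, give

$$N(\rho)\le2abC-2a^2q\le\sqrt{q^2+C^2}-q=N(\rho_v)\le t.\qquad∎$$

### C. Specialization to the CHSH inequality

We first show that

$$E(\rho_A(q,C))\le E(\rho_A(q',C'))\quad\text{if }q'\le q\text{ and }C'\ge C.\tag{7}$$

For $N$ this follows from its formula. For $E_D$, let $\psi'$ be the pure component of $\rho_A(q',C')$, and put $p'=1-q'>0$. The state

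$$\chi=\big[\rho_A(q,C)-q'|00\rangle\langle00|\big]/p'$$

has concurrence $C/p'\le C(\psi')$. It is a mixture of pure states of that same concurrence [11]. By Nielsen's theorem [15], some channel $\mathcal L$ built from local operations and classical communication therefore maps $\psi'$ to $\chi$. The channel

$$r\mapsto\mathcal{TL}(\Pi r\Pi)+r_0|00\rangle\langle00|+r_1|11\rangle\langle11|$$

then maps $\rho_A(q',C')$ to $\rho_A(q,C)$.

This channel also preserves separability. Let $r$ be separable and put $\tilde r=\mathcal{TL}(\Pi r\Pi)$. Monotonicity of the concurrence and Eq. (1) give

$$y_{\tilde r}\le\sqrt{\tilde r_0\tilde r_1}+y_r\le\sqrt{\tilde r_0\tilde r_1}+\sqrt{r_0r_1}\le\sqrt{(\tilde r_0+r_0)(\tilde r_1+r_1)}.$$

The output thus has zero concurrence, which proves Eq. (7).

*Proof of Theorem 2.* Apply Theorem 1 with $J=M$. An amplitude-damped state with $M\le2\mu^2$ has $C\le\mu$ and $s^2+C^2\le2\mu^2$. By Eq. (7), it is no more entangled than $\rho_B(\min\{q,q_B\})$. This is the upper bound.

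The lower bound is trivial for $B=0$, and otherwise follows from a standard fidelity argument. Since $(1-t_1^2)(1-t_2^2)\ge0$, we have $t_1t_2\ge B$ and hence $t_1+t_2\ge1+B$. In a frame where $T=\mathrm{diag}(t_1,t_2,\pm t_3)$, the Bell state $\Psi^+$ has weight

$$P\ge(t_1+t_2)/2\ge(1+B)/2.$$

Thus $N\ge2P-1\ge B$.

A closest separable state gives $\Psi^+$ a weight $P_0\le1/2$. Test for $\Psi^+$, with outcome $u\in\{0,1\}$. Then prepare the first of two orthogonal Bell states with probability

$$\frac12+\frac{B\,(u-P_0)}{2(P-P_0)}\in[0,1],$$

and otherwise the second. This channel maps $\rho$ to $\rho_{\min}$, and the closest separable state to a separable state. Hence $E_D(\rho_{\min})\le E_D(\rho)$. ∎

## V. Concurrence vs negativity for bounded CHSH violation

Without any constraint on $B$, the two measures satisfy [16]

$$\sqrt{(1-C)^2+C^2}-(1-C)\le N\le C.\tag{8}$$

Reference [6] left part of the joint range at $B=0$ undetermined. We find the range for every $B$.

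**Theorem 4.** *A pair $(N,C)$ is realized by a state with violation at most $B$ if and only if Eq. (8) holds, $0\le C\le\mu$, and*

$$N^2+N+C^2\le\mu\,(N+2C).\tag{9}$$

*Proof.* The bound $C\le\mu$ is due to Verstraete and Wolf [4], and also follows from Theorem 2.

Let $\rho$ be entangled, and work in the Schmidt basis of a witness that attains $N$. This witness is $\mathcal T$-invariant. Therefore $r=\mathcal T\rho$ has the same negativity, a concurrence $C'\le C$, and $M\le2\mu^2$.

Put $\kappa=2y_r$ and $s=1-2(r_0+r_1)$. The singular values of $T(r)$ are $\kappa,\kappa,|s|$, so $\kappa\le\mu$ and $s+\kappa\le2\mu$. From

$$N=\sqrt{(r_0-r_1)^2+\kappa^2}-r_0-r_1,\qquad C'=\kappa-2\sqrt{r_0r_1},$$

we obtain

$$N^2+N+C'^2=N(s+\kappa)+(2C'-N)\kappa.\tag{10}$$

Since $N\le C'$, the right side is at most $\mu(N+2C')$. The function $2\mu C-C^2$ increases on $[0,\mu]$, so we may replace $C'$ by $C$. This proves Eq. (9).

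Conversely, fix $0<C\le\mu$. A $\mathcal T$-invariant state with concurrence $C$ and parameters $(s,\kappa)$ exists whenever $0\le\kappa-C\le(1-s)/2$ and $\kappa\le(1+s)/2$. Consider the following path.

1. Keep $\kappa=C$ and raise $s$ from $2C-1$ to $C$.
2. Raise $s=\kappa$ from $C$ to $\min\{\mu,(1+2C)/3\}$.

Along the path $M\le2\mu^2$. By Eq. (10), $N$ starts at the lower bound in Eq. (8) and ends either at $C$ or at equality in Eq. (9). Continuity gives all values in between. ∎

Maximizing over $C$ in Eq. (9) yields

$$N_{\max}=\tfrac12\Big(\sqrt{5\mu^2-2\mu+1}+\mu-1\Big),$$

attained at the isotropic endpoint. This is the formula conjectured in Ref. [6], and it equals $0.57567$ at $B=0$. The boundary missing there, for $0.5607\le N\le0.5757$, is the circular arc

$$C=\mu-\sqrt{\mu^2-N^2-(1-\mu)N},\qquad\mu=1/\sqrt2 .$$

## VI. Conclusions

Amplitude-damped states maximize the negativity and all divergence-based entanglement measures under any convex, rotation-invariant constraint on the two-qubit correlation matrix. For the CHSH violation, the optimization over all states becomes one over a single real parameter. The isotropic endpoint is always optimal for the negativity. For the REE it is optimal at $B=0$, pure states are optimal exactly for $B\ge B_*$, and intermediate states are needed just below $B_*$.

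Theorem 3 gives the maximal REE for every $B$ as a one-variable maximum. We have not determined the value of $B$, at most $0.81$, at which the maximizer first leaves the isotropic endpoint.

## Appendix A: REE of amplitude-damped states

The closest separable states of this family were found in implicit form in Ref. [17]. We derive a parametrization suited to our estimates. Put $w=q/p$ and $c=C/p$. For $\beta>0$ and $0\le\tau<1$, define

$$\gamma=\frac\beta{\sinh\beta},\qquad k=\sqrt{\gamma^2+(1-\gamma^2)\tau^2},\qquad x=\tau\tanh\beta.\tag{A1}$$

Also put $\varepsilon=k^{-2}-1$, $L=\coth\beta-1/\beta$, and $n=1+\tau L$. We show that the state with

$$w=\frac{\varepsilon x}{2(1+x)},\qquad c=\frac{x+\tau^2+\gamma(1-\tau^2)/\cosh\beta}{k(1+x)}\tag{A2}$$

has

$$E_R=q\ln(1-k^2)+pf,\qquad f=\ln[2(1+x)\cosh\beta]-\beta\,\frac{\tau+\tanh\beta}{1+x},\tag{A3}$$

and that all $w\ge0$ and $0<c<1$ arise in this way.

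**A lower bound.** Let $X,Z$ be the Pauli operators on the range of $\Pi$. For $0\le k<1$ put $G=\Pi+kX$ and

$$f(k,c)=\inf_{Y>0}\big[-\langle\psi|\ln Y|\psi\rangle+\mathrm{Tr}(GY)-1\big].$$

Taking $Y\to|\psi\rangle\langle\psi|/(1+kc)$ shows that $f(k,c)\le\ln(1+kc)$.

A closest separable state can be chosen $\mathcal T$-invariant, that is, $r=r_0|00\rangle\langle00|+pY+r_1|11\rangle\langle11|$. Its relative entropy from $\rho_A$ is $q\ln(q/r_0)-p\langle\psi|\ln Y|\psi\rangle$. The witness with $\omega=k|01\rangle+|10\rangle$ gives

$$(1-k^2)r_0+p\,\mathrm{Tr}(GY)-1\le0.$$

Adding this nonpositive quantity and minimizing over $r_0$ and $Y$ separately, we find

$$E_R\ge q\ln(1-k^2)+p\,f(k,c)\qquad\text{for all }0\le k<1.\tag{A4}$$

**Attainment.** The function defining $f(k,c)$ is convex in $Y$. It is stationary when $|\psi\rangle\langle\psi|=\int_0^1Y^tGY^{1-t}\,dt$. Define acute angles by

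$$\sin\theta=\frac\tau k,\quad\cos\theta=\frac{\gamma\sqrt{1-\tau^2}}k,\quad\cos\vartheta=\frac{\tau+\tanh\beta}{1+x},\quad\sin\vartheta=\frac{\sqrt{1-\tau^2}}{(1+x)\cosh\beta}.$$

Let $m=X\sin\theta+Z\cos\theta$ and $m'=X\cos\theta-Z\sin\theta$. Then $G=\Pi+\tau m+\gamma\sqrt{1-\tau^2}\,m'$. Take

$$Y_0=\frac{e^{\beta m}}{2(1+x)\cosh\beta}.$$

Since $\int_0^1e^{t\beta m}m'e^{(1-t)\beta m}dt=m'/\gamma$, the stationarity integral equals $(\Pi+m\cos\vartheta+m'\sin\vartheta)/2$. This is $|\psi\rangle\langle\psi|$ with $c=\sin(\theta+\vartheta)$, which is the second formula in Eq. (A2). Likewise,

$$\sqrt{1-c^2}=\cos(\theta+\vartheta)=\frac{n\cos\theta\tanh\beta}{1+x}.\tag{A5}$$

Because $\mathrm{Tr}(GY_0)=1$, the value $f(k,c)$ is the $f$ of Eq. (A3).

Now choose $Y=Y_0$, $r_0=q/(1-k^2)$, and $r_1=k^2r_0$. The first formula in Eq. (A2) makes $r$ normalized, with $y_r^2=r_0r_1$. So $r$ is separable, and it attains Eq. (A4).

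**Range of the parametrization.** With $\tau=\tanh u$,

$$\partial_u(\theta+\vartheta)=\frac\gamma{k^2\cosh u}-\frac1{\cosh(\beta+u)}>0,$$

because $\gamma\cosh\beta>1$. Hence, at fixed $\beta$, $c$ increases from $1/\cosh\beta$ to $1$.

For fixed $c$, each $\beta\ge\operatorname{arcosh}(1/c)$ therefore determines $\tau$ continuously, starting from $w=0$. As $\beta\to\infty$, we have $\vartheta\to0$ and $\sin\theta\to c$. This forces $k\to0$ and $w\to\infty$. All $w\ge0$ thus occur.

**Derivative.** The vector $\psi$ is not an eigenvector of $Y_0$. The Hessian at $Y_0$ in a direction $H\neq0$,

$$2\int_0^\infty\big\|(Y_0+t)^{-1/2}H(Y_0+t)^{-1}\psi\big\|^2dt,$$

is therefore positive. For $q>0$ the invariant minimizer $r$ is consequently unique and of full rank, so $E_R$ may be differentiated with $r$ held fixed [18].

The $q$ derivative at fixed $c$ is $\ln(1-k^2)-f$. The $c$ derivative is $p\beta\sin\vartheta/\sqrt{1-c^2}=pk/n$. Along the family (4), $dC/dq=2s/C$, so

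$$F'=\ln(1-k^2)-f+\Big(\frac{2s}C+c\Big)\frac kn.\tag{A6}$$

Equivalently,

$$pF'=\ln(1-k^2)-F+\frac{\lambda k}n,\qquad\lambda=\frac{2ps}C+C.\tag{A7}$$

## Appendix B: Location of the maximal REE

Here we prove Theorem 3. Its first assertion follows from Theorem 2 and the continuity of $E_R$. The case $B=1$ is trivial, so let $B<1$.

We use three elementary facts: $L\ge\frac13\tanh\beta$, $L\le\tanh\beta$, and $L'$ decreases from $1/3$. They follow, respectively, from $y(2+\cosh y)\ge3\sinh y$, $\sinh y\ge y$, and $(\sinh y/y)^3\ge\cosh y$. Together with Eq. (A2), the first two give

$$1+x/3\le n\le1+x\le1+kc.\tag{B1}$$

Put $z=\sinh^2\beta\cos^2\theta=\varepsilon/L'(\beta)$. Then

$$\frac{1+z}{\cosh^2\beta}=1-\frac{x^2}{k^2}=(1+x)(1-x-2wx).$$

Equation (A5) thus becomes

$$1-c^2=\frac{n^2z\,(1-x-2wx)}{(1+z)(1+x)},\tag{B2}$$

with all factors positive. On the family (4) we also have

$$(1-B^2)(1+w)^2=1-c^2+6w+w^2.\tag{B3}$$

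### 1. Pure states are suboptimal for $B<B_*$

This is clear for $B=0$. A pure state of concurrence $c=1/\cosh\beta$ has REE $\mathcal E(c)=\ln(2\cosh\beta)-\beta\tanh\beta$, and $\mathcal E'(c)=\gamma$. Choosing $k=\gamma$ in Eq. (A4) gives

$$F(q)\ge p\,\mathcal E(c)+q\ln(1-\gamma^2),$$

with equality at $q=0$. The derivative of the right side at $q=0$ is

$$\ln(1-\gamma^2)-\mathcal E(B)+(B+2/B)\gamma=\Delta(\beta),\qquad B=1/\cosh\beta.\tag{B4}$$

The function $\Delta$ increases strictly from $-\infty$ to $\infty$. Indeed, its last term in Eq. (5) increases, and

$$(\beta\coth\beta)'=\frac2{\sinh^2\beta}\int_0^\beta\sinh^2t\,dt\ge\frac23\tanh\beta.$$

For $0<B<B_*$ we therefore have $\Delta>0$, and so $F(q)>F(0)$ for small $q>0$.

### 2. Pure states are optimal for $B\ge B_*$

Stars denote values at $(\beta,\tau)=(\beta_*,0)$. Put $\zeta=1-B_*^2=z_*/(1+z_*)$. Since $\Delta(0.523)<0<\Delta(0.525)$, we have

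$$\gamma_*>0.955,\qquad3.15<\lambda_*<3.17,\qquad\varepsilon_*>0.0945,\qquad\zeta<0.232.$$

Suppose that $B\ge B_*$ and that $F$ is maximal at some $q>0$. At this point $F'\ge0$ and $F\ge\mathcal E(B_*)$. Also $\lambda\le C+2/C\le\lambda_*$, because $C\ge B_*$. Equations (A7) and (B4) give

$$\ln(1-k^2)+\lambda_*k/n\ge\ln(1-\gamma_*^2)+\lambda_*\gamma_*.$$

The function $\ln(1-k^2)+\lambda_*k$ decreases for $k\ge\gamma_*$, and $n>1$. Hence $k<\gamma_*$. Since $\gamma\le k$, it follows that $\beta>\beta_*$. Using $\lambda_*\gamma_*>3$ and Eq. (B1), we get

$$\ln\frac{1-k^2}{1-\gamma_*^2}\ge3\Big(1-\frac1n\Big)\ge\frac x{1+x/3}\ge\ln(1+x).$$

Thus $\varepsilon\ge\varepsilon_*(1+x)$. This implies $w\ge\varepsilon_*x/2$ and, because $L'$ decreases, $z\ge z_*(1+x)$. Equation (B2) now yields

$$1-c^2\ge\frac{\zeta n^2}{1+\zeta x}(1-x-2wx)\ge\zeta(1-x-2w).$$

Inserting this into Eq. (B3), we obtain

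$$(1-B^2-\zeta)(1+w)^2\ge(6-4\zeta)w-\zeta x\ge x\big[(3-2\zeta)\varepsilon_*-\zeta\big]>0.$$

Hence $B<B_*$, a contradiction. This proves (a).

### 3. The isotropic endpoint is suboptimal for $0.81\le B<B_*$

At this endpoint $c=1-w$, $w<0.048$, and $\lambda=1+2\mu<2.882$. Insert $1-c^2\le2w$, $z\ge3\varepsilon=6w(1+x)/x$, and $n\ge1+x/3$ into Eq. (B2). Using $w<0.05$, we find

$$1.3x+0.3\ge3(1+x/3)^2(1-1.1x).$$

This inequality fails for $x\le0.67$. Therefore $x>0.67$ and $n>1.223$, and $\varepsilon=2w(1+1/x)$ gives $k>0.898$.

If the endpoint were a maximizer, we would have $F'\ge0$ and $F\ge\mathcal E(0.81)>0.509$. But then Eq. (A7) gives

$$pF'\le\ln(1-k^2)+2.357k-0.509<0.$$

Together with (a), this proves (b).

### 4. The isotropic endpoint is optimal for $B=0$

Here $c^2=4w$ and $0<c\le2\sqrt2-2<0.8285$. Equations (A6) and (B1), with $f\le\ln(1+kc)$, give

$$F'\ge h(k):=\ln\frac{1-k^2}{1+kc}+\frac{(4+c^2)k}{2c(1+kc)}.$$

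The function $h$ is concave, and $h(0)=0$.

From $x\le kc$ and Eq. (A2) we have $(1-k^2)/(1+kc)\ge kc/2$. Thus $k\le k_1$, where $k_1$ is the positive solution of the corresponding equality. Substitution shows that $k_1>0.72$. Consequently,

$$h(k_1)\ge\ln(0.36c)+\frac{0.36(4+c^2)}{c(1+0.72c)}\ge\ln(0.36c)+\frac{1.05}c>0.$$

The last two inequalities need only be checked at $c=0.8285$, since $0.39-0.756c+0.36c^2$ and $\ln(0.36c)+1.05/c$ both decrease on this interval. By concavity, $h(k)>0$. So $F$ increases along the whole family, which proves (c). ∎
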